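\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{tikz-cd}

\def\ZZ{\mathbb{Z}}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Right exact localizations and central quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akhtiamov, Ivanov and Pavutnitskiy proved that a right exact localization of groups does not increase the nilpotency class, and that its coaugmentation is surjective on finite $p$-groups. We derive both statements from the definitions by one short induction inside the localized group. Right exactness is used once, to divide a local group by a local central subgroup.
\end{abstract}
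\maketitle

\section*{\bf Introduction}

A localization on the category of groups is a functor $L:{\sf Gr}\to{\sf Gr}$ with a natural transformation $\eta:{\sf Id}\to L$ for which $\eta L$ and $L\eta$ are one and the same isomorphism $L\to L^2$. The groups $A$ with $\eta_A$ invertible are called local. Farjoun asked whether $LG$ has to be nilpotent when $G$ is, and whether $\eta_G$ has to be onto when $G$ is a finite $p$-group (see \cite{Casacuberta}, \cite{Libman}). Nilpotency of class at most two is always preserved \cite{Libman}. In general, however, both answers are negative: for each odd prime $p$, Ivanov and Kadantsev \cite{IK} found a group of order $p^6$ with an infinite non-nilpotent localization.

Akhtiamov, Ivanov and Pavutnitskiy \cite[Th.~3.3]{AIP} showed that both answers are positive if $L$ is right exact, that is, if it preserves reflexive coequalizers. They also showed that the localizations of Baumslag, Bousfield and Levine are of this kind. This note gives a simpler proof of their theorem.

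\medskip

\noindent{\bf Theorem \ref{th_main}.} {\it Suppose that $L$ is a right exact localization. If $G$ is nilpotent of class $n$, then $LG$ is nilpotent of class at most $n$. If $G$ is a finite $p$-group, then $\eta_G:G\to LG$ is surjective.}

\medskip

The proof in \cite{AIP}, which is the only earlier one we know, applies $L$ to a central extension and studies the sequence
$$LK\longrightarrow LG\longrightarrow L(G/K)\longrightarrow 1.$$
It has four ingredients:
\begin{itemize}
\item a description of right exactness by exact sequences, obtained there through precrossed modules and simplicial resolutions \cite[Th.~2.5]{AIP};
\item the isomorphism $L(G\times K)\cong LG\times LK$;
\item the fact that $L$ preserves homomorphisms with central image \cite[Lemma~3.1]{AIP};
\item Libman's computation of $L(\ZZ/p)$ \cite[Th.~2.3]{Libman}.
\end{itemize}

We avoid these results by not localizing any subgroup or quotient of $G$. Instead we start from $LG$ and divide repeatedly by central subgroups, remaining among local groups (Lemma \ref{lemma_quotient}). Once the image of $G$ has been killed, the universal property says that nothing is left. Dividing by the whole center each time gives the first statement of the theorem. Dividing by subgroups of order at most $p$ that come from $G$ gives the second. The proof relies on no cited result.

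The individual steps have precedents. Section \ref{section_preliminaries} is standard: it records special cases of the closure of local groups under limits, and the vector space argument in Corollary \ref{cor_center} is the usual reason why $L(\ZZ/p)$ is $\ZZ/p$ or $0$ (cf.\ \cite{Casacuberta}, \cite{Libman}). Lemma \ref{lemma_quotient}, which we prove directly, is the central case of one implication in \cite[Th.~2.9]{AIP}. Detecting central elements by uniqueness of extensions is a familiar device, which also appears in \cite[Lemma~3.1]{AIP}. Passing to the quotient by the center is classical for groups with unique roots (see \cite{Kurosh}). The closest strategy is that of Ivanov, Kadantsev and Krasilnikov \cite{IKK}. They prove that localization with respect to $\ZZ\to R$, for a binomial ring $R$, preserves nilpotency, by placing the local groups in a class closed under quotients by the center. Our point is that for a right exact localization the local groups already form such a class, and that the same induction also gives surjectivity.

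\section{\bf Preliminaries}\label{section_preliminaries}

In this section $L$ is an arbitrary localization. We recall its universal property and list the local groups that will be needed. The center of a group $A$ is written ${\sf Z}(A)$, and the terms of its upper central series are written ${\sf Z}_i(A)$.

\subsection{The universal property}

Each group $LG$ is local. For any homomorphism $f:G\to A$ to a local group there is exactly one $g:LG\to A$ with $g\eta_G=f$. Indeed, $g=\eta_A^{-1}\circ Lf$ has this property, and any such $g$ satisfies
$$\eta_A\circ g=Lg\circ\eta_{LG}=Lg\circ L\eta_G=Lf.$$
We will mostly use the uniqueness part:
\begin{center}
$(*)$ \ {\it two homomorphisms from $LG$ to a local group\\ are equal if they agree on $\eta_G(G)$.}
\end{center}

\subsection{Local central subgroups}

\begin{Lemma}\label{lemma_limits}
A product of two local groups is local. The subgroup of common fixed points of any set of endomorphisms of a local group is local.
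\end{Lemma}
\begin{proof}
A group $B$ is local as soon as $\eta_B$ has a left inverse $r:LB\to B$, since then $\eta_Br={\sf id}$ by $(*)$. For a product of two local groups, $r$ is obtained by extending the two projections. If $B$ is the fixed subgroup of a set $E$ of endomorphisms of a local group $A$, extend the inclusion to $r:LB\to A$. By $(*)$ we have $er=r$ for all $e\in E$, so $r$ takes values in $B$.
\end{proof}

\begin{Corollary}\label{cor_center}
Let $A$ be a local group and $p$ a prime. Then ${\sf Z}(A)$ is local, and so is every subgroup $C\subseteq{\sf Z}(A)$ of exponent dividing $p$.
\end{Corollary}
\begin{proof}
Apply Lemma \ref{lemma_limits} three times. The center is the fixed subgroup of the inner automorphisms of $A$. The $\mathbb F_p$-vector space $V=\{z\in{\sf Z}(A)\mid z^p=1\}$ is the fixed subgroup of the endomorphism $z\mapsto z^{p+1}$ of ${\sf Z}(A)$. Finally, $C$ is the fixed subgroup of a linear projection of $V$ onto $C$.
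\end{proof}

\section{\bf Right exact localizations and central quotients}

This section contains the only use of right exactness.

\begin{Definition}[{Right exactness in the sense of Keune, see \cite[Def.~2.2]{AIP}}]
A functor ${\sf Gr}\to{\sf Gr}$ is {\it right exact} if it preserves the coequalizer of every pair of homomorphisms that have a common section.
\end{Definition}

\begin{Lemma}\label{lemma_quotient}
Let $L$ be a right exact localization, $A$ a local group and $C$ a local central subgroup of $A$. Then $A/C$ is local.
\end{Lemma}
\begin{proof}
Since $C$ is central, $\mu(a,c)=ac$ and $\pi(a,c)=a$ are homomorphisms $A\times C\to A$. They have the common section $a\mapsto(a,1)$, and their coequalizer is the projection $q:A\to A/C$. So both rows of the diagram
$$
\begin{tikzcd}
A\times C\arrow[r,shift left=1mm,"\mu"]\arrow[r,shift right=1mm,"\pi"']\arrow[d,"\eta"'] & A\arrow[r,"q"]\arrow[d,"\eta"] & A/C\arrow[d,"\eta"]\\
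L(A\times C)\arrow[r,shift left=1mm]\arrow[r,shift right=1mm] & LA\arrow[r] & L(A/C)
\end{tikzcd}
$$
are coequalizers. The first two vertical maps are isomorphisms, by Lemma \ref{lemma_limits} and the hypothesis. Hence so is the third.
\end{proof}

\section{\bf Localizations of nilpotent groups and finite $p$-groups}

We now prove the two statements together.

\begin{Theorem}\label{th_main}
Suppose that $L$ is a right exact localization.
\begin{enumerate}
\item If $G$ is nilpotent of class $n$, then $LG$ is nilpotent of class at most $n$.
\item If $G$ is a finite $p$-group, then $\eta_G:G\to LG$ is surjective.
\end{enumerate}
\end{Theorem}
\begin{proof}
Put $A=LG$ and $H=\eta_G(G)$. Choose a central series
$$1=H_0\subseteq H_1\subseteq\dots\subseteq H_m=H,\hspace{1cm}[H,H_{i+1}]\subseteq H_i,$$
with $m=n$ in case (1), and with factors of order $p$ in case (2). Starting from $N_0=1$, we construct normal subgroups $N_i$ of $A$ such that
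$$H_i\subseteq N_i\hspace{0.5cm}\text{and}\hspace{0.5cm}A/N_i\ \text{ is local.}$$

Suppose that $N_i$ is given, where $i<m$, and let $q:A\to A/N_i$ be the projection. For $h\in H_{i+1}$ the homomorphisms $q$ and $a\mapsto q(h^{-1}ah)$ agree on $H$, because $[H,H_{i+1}]\subseteq N_i$. By $(*)$ they are equal, so $q(H_{i+1})$ is central in $A/N_i$. Set
$$
C=\begin{cases}
{\sf Z}(A/N_i) & \text{in case (1)},\\
q(H_{i+1}) & \text{in case (2)},
\end{cases}
\hspace{1cm} N_{i+1}=q^{-1}(C).
$$
Then $N_{i+1}$ is normal and contains $H_{i+1}$. In case (2) the group $C$ is a quotient of $H_{i+1}/H_i$, so its exponent divides $p$. Thus in both cases $C$ is local by Corollary \ref{cor_center}, and $A/N_{i+1}\cong(A/N_i)/C$ is local by Lemma \ref{lemma_quotient}. This completes the construction.

The projection $A\to A/N_m$ is trivial on $H$, so it is trivial by $(*)$. Hence $A=N_m$. In case (1) we have $N_i={\sf Z}_i(A)$ for all $i$, and so $A={\sf Z}_n(A)$. In case (2) we have $N_{i+1}=H_{i+1}N_i$, whence $N_i=H_i$ for all $i$, and so $A=H$.
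\end{proof}

The two remarks below are not needed for the proof.

\begin{Remark}
In case (2) we only used that each factor $H_{i+1}/H_i$ is annihilated by some prime. Every nilpotent group of finite exponent has such a central series. So $\eta_G$ is surjective for all these groups, finite or not.
\end{Remark}

\begin{Remark}
Right exactness can also be defined by asking that $L$ coincide with its zero derived functor. Lemma \ref{lemma_quotient} follows directly from that definition too, so the equivalence of the two definitions \cite[Th.~2.5]{AIP} is not needed. Let $FX$ be the free group on the underlying set of a group $X$. Computed on the standard free resolution, the condition says that $LX$ is the coequalizer of $LFFX\rightrightarrows LFX$, naturally in $X$. The upper row of the diagram in Lemma \ref{lemma_quotient} is a split coequalizer of sets: if $s$ is a set-theoretic section of $q$ and $t(a)=(sq(a),\,sq(a)^{-1}a)$, then $qs={\sf id}$, $\mu t={\sf id}$ and $\pi t=sq$. The functors $LF$ and $LFF$ factor through the category of sets, so they send this row to a coequalizer. Since coequalizers commute with each other, $L$ does the same.
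\end{Remark}

\end{document}
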